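\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}
\title[The free Matsumoto--Yor property via a change of state]
{The Matsumoto--Yor property in free probability via a change of state}
\author{Claude}
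\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Swieca's three regression characterizations of the
free-GIG and free Poisson distributions. The state is tilted by the resolvent
of the sum of the two free variables. The regression conditions survive this
change and become a few scalar identities for the two $r$-transforms. The proof
starts from the definition of freeness and needs neither cumulants nor the
subordination theorem.
\end{abstract}
\maketitle

\section{Introduction}

Matsumoto and Yor \cite{MY} discovered that for independent $X$ and $Y$, with
suitably matched Generalized Inverse Gaussian (GIG) and Gamma laws, the variables
$$U=\frac1{X+Y},\qquad V=\frac1X-\frac1{X+Y}$$
are again independent. Letac and Weso\l owski \cite{LW} proved the converse. In
\cite{Wes} and \cite{CH} independence of $U$ and $V$ was weakened to constancy
of two conditional moments of $V$ given $U$.

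Szpojankowski \cite{Szp} found the free counterpart of this property. It
concerns free positive variables $\bX,\bY$ and
\begin{equation}\label{UV}
\bU=(\bX+\bY)^{-1},\qquad \bV=\bX^{-1}-(\bX+\bY)^{-1}.
\end{equation}
\'Swieca \cite{Sw} showed that for each of the pairs
$(k,l)=(1,-1),\,(1,2),\,(-1,-2)$ the conditions
$$\varphi(\bV^k\mid\bU)=m_k\bI,\qquad \varphi(\bV^l\mid\bU)=m_l\bI$$
force $\bX$ to be free-GIG and $\bY$ to be free Poisson. The first pair had
already been treated in \cite{Szp}. We prove all three theorems, with the same
explicit parameters.

The only earlier proof of all three cases known to us is the one in \cite{Sw}.
It uses Biane's subordination theorem \cite{Bia}, which had been applied to
regression problems in \cite{EFS}, to obtain equations for three analytic
functions. The exponent $-2$ also requires summing several series of Boolean
cumulants, building on \cite{LS}. The law of $\bX$ is then reached through that
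of $\bX+\bY$, by means of two results of \cite{Szp}: a uniqueness lemma, proved
by studying the roots of a discriminant, and a convolution formula for free-GIG
laws. The later paper \cite{Sw2} on the free-Kummer distribution also relies on
subordination and Boolean cumulants.

Our argument is modelled on the classical Laplace transform method. Weighting
the probability by $e^{t(X+Y)}$ preserves both the independence of $X,Y$ and all
regressions on $X+Y$. In the free setting we use the weighted state
$$\psi(\bZ)=\varphi\Big(\bZ\,\big(1+t\,r_\bX(t)+t\,r_\bY(t)-t(\bX+\bY)\big)^{-1}\Big).$$
It preserves regressions on $\bX+\bY$, the $\psi$-means of $\bX$ and $\bY$ are
their $r$-transforms, and $\psi$ factorizes over alternating products of
$\varphi$-centered elements. The factorization comes from one geometric series
and takes the place of both subordination and Boolean cumulants. We obtain
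$r_\bY$ and a quadratic equation for $r_\bX$ directly, so the law of $\bX+\bY$ is
never needed, and we identify the solution of that equation by the intermediate
value theorem. Apart from textbook facts, we quote only the formulas for the
transforms of the two target laws.

Several ingredients are borrowed. The geometric series is the one behind the
proofs of additivity of the $r$-transform by Haagerup \cite{Haa} and Lehner
\cite{Leh}. For a single variable, weighting by a resolvent gives the
Cauchy--Stieltjes kernel families studied by Bryc \cite{Bry}. The factorization
property is the conditional freeness of Bo\.zejko, Leinert and Speicher
\cite{BLS}. F\'evrier, Nica and Szpojankowski \cite{FNS} have used conditional
freeness to compute conditional expectations, with a weight taken from one of the
two free algebras. What we add is the use of the resolvent weight as a state in
which the regression problem can be solved by elementary algebra.

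Section \ref{background} fixes notation. Section \ref{laws} describes the two
distributions and shows how to recognize the free-GIG law. In Section
\ref{technical} we construct $\psi$ and rewrite the regression conditions, and
Section \ref{main} contains the three theorems.

\section{Background and notation}\label{background}

Throughout, $\calA$ is a von Neumann algebra with unit $\bI$ and a faithful
normal tracial state $\varphi$. Scalars are identified with multiples of $\bI$.
An element $\bZ$ is \emph{centered} if $\varphi(\bZ)=0$; this word always refers
to $\varphi$.

\subsection{Freeness}
For self-adjoint $\bX,\bY\in\calA$ let $\calA_\bX,\calA_\bY$ be the unital
$C^*$-algebras they generate. A sequence $\bZ_1,\dots,\bZ_n$ is
\emph{alternating} if its terms are taken in turn from these two algebras,
starting with either one. Freeness of $\bX$ and $\bY$ means that
$\varphi(\bZ_1\cdots\bZ_n)=0$ for every nonempty alternating sequence of centered
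elements. For two alternating centered sequences it gives the standard
orthogonality relation (cf.\ \cite[Lecture 5]{NS})
\begin{equation}\label{orth}
\varphi(\bZ_1\cdots\bZ_n\bW_m\cdots\bW_1)=
\begin{cases}\prod_{i=1}^n\varphi(\bZ_i\bW_i),&m=n,\\ 0,&m\ne n.\end{cases}
\end{equation}
Indeed, for $n,m\ge1$ the left side equals
$\varphi(\bZ_n\bW_m)\,\varphi(\bZ_1\cdots\bZ_{n-1}\bW_{m-1}\cdots\bW_1)$. If
$\bZ_n,\bW_m$ come from the same algebra, this is seen by centering their
product, and otherwise both expressions vanish. Induction gives \eqref{orth}.

\subsection{Conditional expectation}
We write $\varphi(\cdot\mid\bU)$ for the $\varphi$-preserving conditional
expectation onto the von Neumann algebra generated by $\bU$. The equality
$\varphi(\bW\mid\bU)=m\bI$ says that $\varphi(\bW\bZ)=m\varphi(\bZ)$ for every
$\bZ$ in that algebra.

\subsection{Analytic tools}
The Cauchy--Stieltjes transform $G_\bX(z)=\varphi((z-\bX)^{-1})$ of a
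self-adjoint $\bX$ is analytic off the spectrum of $\bX$ and invertible near
infinity. The $r$-transform $r_\bX(t)=G_\bX^{-1}(t)-1/t$ is analytic near $0$,
is real for real $t$, and has $r_\bX(0)=\varphi(\bX)$. Either transform
determines the distribution of $\bX$. For small $t$ the definition of $r_\bX$ can
be written as
\begin{equation}\label{rdef}
\varphi\big((1+t\,r_\bX(t)-t\bX)^{-1}\big)=1.
\end{equation}

\section{The distributions in the free Matsumoto--Yor property}\label{laws}

\subsection{Free Poisson distribution}
For $\lambda,\alpha>0$, the free Poisson distribution $\nu(\lambda,1/\alpha)$,
with rate $\lambda$ and jump size $1/\alpha$, is the law with $r$-transform
\begin{equation}\label{poisson}
r(t)=\frac{\lambda}{\alpha-t}.
\end{equation}

\subsection{Free-GIG distribution}
Let $\alpha,\beta>0$ and $\lambda\in\mathbb R$. The free-GIG distribution
$\mu(\lambda,\alpha,\beta)$ has density
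$$\frac1{2\pi}\sqrt{(s-a_1)(a_2-s)}
\left(\frac\alpha s+\frac{\beta}{\sqrt{a_1a_2}\,s^2}\right),\qquad a_1\le s\le a_2,$$
where $0<a_1<a_2$ are determined by
$$1-\lambda+\alpha\sqrt{a_1a_2}-\beta\frac{a_1+a_2}{2a_1a_2}=0,\qquad
1+\lambda+\frac\beta{\sqrt{a_1a_2}}-\alpha\frac{a_1+a_2}2=0.$$
With $P_\lambda(z)=\alpha z^2-(\lambda-1)z-\beta$, its Cauchy--Stieltjes
transform is
$$G_0(z)=\frac{P_\lambda(z)-S(z)}{2z^2},\qquad
S(z)=\Big(\alpha z+\frac\beta{\sqrt{a_1a_2}}\Big)\sqrt{(z-a_1)(z-a_2)};$$
see \cite{Fer,Szp,HS}. The rational function
$z^2G_0^2-P_\lambda G_0=(S^2-P_\lambda^2)/(4z^2)$ is a polynomial, since $G_0$ is
analytic at $0$, and it is $-\alpha z+O(1)$ at infinity. Thus, for some constant
$\delta_0$,
\begin{equation}\label{quad}
z^2G_0^2-P_\lambda G_0+\alpha z+\delta_0=0.
\end{equation}

The next lemma is an $r$-transform version of the uniqueness statement that
\cite{Sw} takes from \cite{Szp}. For the free-Kummer law, a uniqueness proof
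avoiding the geometric study of the discriminant was given earlier in \cite{Sw2}.

\begin{lemma}\label{gig}
Let $\bX$ be positive and invertible, $\alpha,\beta>0$ and
$\lambda,\delta\in\mathbb R$. If $x=r_\bX(t)$ satisfies
\begin{equation}\label{req}
(1+tx)\big(\lambda+(\alpha-t)x\big)=\delta+\beta t
\end{equation}
for all small real $t$, then $\bX$ has the distribution
$\mu(-\lambda,\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $G=G_\bX$. For large negative $z$, substituting $t=G(z)$ and $x=z-1/t$ in
\eqref{req} gives
$$z^2G^2-P_{-\lambda}G+\alpha z+\delta=0.$$
By analyticity this holds on $(-\infty,0]$. Let $G_0$ be the transform of
$\mu(-\lambda,\alpha,\beta)$ and subtract its equation \eqref{quad}:
$$(G-G_0)\,\big(z^2(G+G_0)-P_{-\lambda}\big)=\delta_0-\delta.$$
The second factor is real and continuous on $(-\infty,0]$. It equals $\beta>0$
at $0$ and tends to $-\infty$ as $z\to-\infty$, so it vanishes somewhere. Hence
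$\delta=\delta_0$. That factor is nonzero for large negative $z$, so $G=G_0$
there, and the two laws coincide.
\end{proof}

\section{Algebraic interpretation of regression conditions}\label{technical}

For the rest of the paper $\bX,\bY\in\calA$ are free and positive, $\bX$ is
invertible, $\bT=\bX+\bY$, and $\bU,\bV$ are given by \eqref{UV}. Then $\bV\ge0$,
because $\bX\le\bT$, and
\begin{equation}\label{Vid}
\bV=\bX^{-1}\bY\bU=\bU\bY\bX^{-1}.
\end{equation}
So $\bV$ is invertible exactly when $\bY$ is. We assume this only where negative
powers of $\bV$ occur. We also assume that $\bV$ is not a scalar. In particular
$\varphi(\bY)>0$ and $\varphi(\bV)>0$.

\begin{remark}
The last assumption is implicit in \cite{Sw} and cannot be dropped: for scalar
$\bV$ the regression conditions hold, but the strict inequalities asserted in the
theorems fail. It excludes only the case $\bY=0$ and the case where $\bX,\bY$ are
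both scalars. Indeed, if $\bV=c$, then $\bY=(\bX^{-1}-c)^{-1}-\bX\in\calA_\bX$.
Freeness gives $\varphi(\bY^2)=\varphi(\bY)^2$, so $\bY$ is a scalar $s$. If
$s>0$, then $\bV=s\bX^{-1}(\bX+s)^{-1}$ is an injective function of $\bX$, so
$\bX$ is a scalar too.
\end{remark}

\subsection{The tilted state}
For small real $t$ put
$$x=r_\bX(t),\qquad y=r_\bY(t),\qquad \bD=\big(1+t(x+y)-t\bT\big)^{-1},\qquad
\psi(\bZ)=\varphi(\bZ\bD).$$
We suppress the dependence on $t$, which is continuous. At $t=0$ we have
$\psi=\varphi$, $x=\varphi(\bX)$ and $y=\varphi(\bY)$. Hence for small $t$ the
numbers $x$, $y$ and, when it is defined, $\psi(\bY^{-1})$ are positive.

\begin{lemma}\label{tilt}
For small real $t$ we have $\psi(\bI)=1$ and $\psi(\bX)=x$, and for all
$\bF\in\calA_\bX$, $\bH\in\calA_\bY$,
\begin{align}
\psi(\bF\bH)&=\psi(\bF)\psi(\bH),\label{two}\\
\psi(\bF\bH\bF)&=\varphi(\bH)\big(\psi(\bF^2)-\psi(\bF)^2\big)
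   +\psi(\bH)\psi(\bF)^2,\label{three}\\
(1+tx)\psi(\bF)&=\varphi(\bF)+t\,\psi(\bF\bX).\label{shift}
\end{align}
The same holds with $(\bX,x)$ and $(\bY,y)$ interchanged.
\end{lemma}

\begin{proof}
By \eqref{rdef}, the elements
$$\bA=(1+tx-t\bX)^{-1}-1\in\calA_\bX,\qquad \bB=(1+ty-t\bY)^{-1}-1\in\calA_\bY$$
are centered. For small $t$ their norms are less than $1$. From
$\bD^{-1}=(1+\bA)^{-1}+(1+\bB)^{-1}-1$ we get $(1+\bA)\bD^{-1}(1+\bB)=1-\bA\bB$.
Therefore
$$\bD=(1+\bB)\sum_{n\ge0}(\bA\bB)^n(1+\bA)
=1+\bA+\bB+\bA\bB+\bB\bA+\bA\bB\bA+\bB\bA\bB+\cdots,$$
a norm convergent series in which each alternating word in $\bA,\bB$ occurs once.
Freeness gives $\psi(\bI)=1$. If $\bZ_1,\dots,\bZ_n$ is alternating and centered,
then by \eqref{orth} at most one word contributes to
$\varphi(\bZ_1\cdots\bZ_n\bD)$, and
\begin{equation}\label{cfree}
\psi(\bZ_1\cdots\bZ_n)=\prod_{i=1}^n\varphi(\bZ_i\bW_i)=\prod_{i=1}^n\psi(\bZ_i).
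\end{equation}
Here $\bW_i\in\{\bA,\bB\}$ is taken from the same algebra as $\bZ_i$, and the
second equality is the case $n=1$ of the first.

Let $\bH$ be centered and $\bF_1,\bF_2\in\calA_\bX$. By \eqref{cfree}, the
identity $\psi(\bF_1\bH\bF_2)=\psi(\bF_1)\psi(\bH)\psi(\bF_2)$ holds when each
$\bF_i$ is centered or equal to $\bI$. By linearity it holds for all
$\bF_1,\bF_2$. Centering an arbitrary $\bH$, we obtain
$$\psi(\bF_1\bH\bF_2)=\varphi(\bH)\psi(\bF_1\bF_2)
+\big(\psi(\bH)-\varphi(\bH)\big)\psi(\bF_1)\psi(\bF_2),$$
which contains \eqref{two} and \eqref{three}.

Likewise, $\psi(\bF)=\varphi(\bF(1+\bA))$ holds for centered $\bF$ and for $\bI$,
hence on all of $\calA_\bX$. Replacing $\bF$ by $\bF(1+tx-t\bX)$ gives
\eqref{shift}. For $t\neq0$ the choice $\bF=\bI$ in \eqref{shift} yields
$\psi(\bX)=x$, and for $t=0$ this is clear. Finally, the definition of $\psi$ is
symmetric in $\bX$ and $\bY$.
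\end{proof}

\begin{remark}
For $t\ne0$ and $z=x+y+1/t$ one has $\bD=(z-\bT)^{-1}/G_\bT(z)$. So the identity
$\psi(\bF)=\varphi(\bF(1+\bA))$ is Biane's subordination formula \cite{Bia} near
infinity. Formula \eqref{three}, applied to $\bY^{-1}\bX^2\bY^{-1}$, evaluates the
trace for which Boolean cumulants are used in \cite[Lemmas 4.1, 4.3 and 4.8]{Sw}.
\end{remark}

\subsection{Constant regressions in the tilted state}
Suppose that $\varphi(\bV^k\mid\bU)=m_k\bI$. Since $\varphi$ is tracial and
$\bT,\bD$ are functions of $\bU$, for all integers $i,j$ we have
\begin{equation}\label{reg}
\psi(\bT^i\bV^k\bT^j)=\varphi(\bV^k\bT^{i+j}\bD)=m_k\,\psi(\bT^{i+j}).
\end{equation}
We use the abbreviations
$$u=\psi(\bU),\qquad p=\psi(\bX^{-1}),\qquad \sigma=\psi(\bX^2)-x^2$$
and, for invertible $\bY$,
$$\gamma=\varphi(\bY^{-1}),\qquad q=\psi(\bY^{-1}),\qquad \tau=\psi(\bY^{-2})-q^2.$$
Here $\gamma$ is a positive constant and the others are functions of $t$.
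Formula \eqref{shift}, applied to $\bX^{-1}$, $\bY^{-1}$ and $\bX$, reads
\begin{equation}\label{basic}
(1+tx)p=\varphi(\bX^{-1})+t,\qquad (1+ty)q=\gamma+t,\qquad x-\varphi(\bX)=t\sigma.
\end{equation}

\begin{lemma}\label{plus}
If $\varphi(\bV\mid\bU)=c\bI$, then
\begin{equation}\label{p1}
p=c+u,\qquad yp=c(x+y).
\end{equation}
If in addition $\varphi(\bV^2\mid\bU)=b\bI$, then
\begin{equation}\label{p2}
y\,\psi(\bX^{-2})=c+b(x+y).
\end{equation}
\end{lemma}

\begin{proof}
We have $\bX^{-1}=\bV+\bU$ and $\bX^{-1}\bY=\bV\bT$. Their product is
$\bX^{-2}\bY=\bV^2\bT+\bU\bV\bT$. Apply $\psi$ to these three identities, using
\eqref{two} on the left and \eqref{reg} on the right.
\end{proof}

\begin{corollary}\label{YtoX}
If $\varphi(\bV\mid\bU)=c\bI$ and $\bY$ has the distribution
$\nu(\lambda,1/\alpha)$ with $\lambda,\alpha>0$, then $\bX$ has the distribution
$\mu(-\lambda,\alpha,\lambda/c)$.
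\end{corollary}

\begin{proof}
By \eqref{p1} and \eqref{poisson},
$p=c(1+x/y)=\frac c\lambda\big(\lambda+(\alpha-t)x\big)$. The first identity in
\eqref{basic} is therefore \eqref{req} with $\beta=\lambda/c>0$ and
$\delta=\beta\varphi(\bX^{-1})$. Apply Lemma \ref{gig}.
\end{proof}

\begin{lemma}\label{minus}
If $\varphi(\bV^{-1}\mid\bU)=d\bI$, then
\begin{equation}\label{m1}
du=xq,\qquad d-x=\gamma\sigma+qx^2.
\end{equation}
If in addition $\varphi(\bV^{-2}\mid\bU)=h\bI$, then
\begin{equation}\label{m2}
\varphi(\bX^2)\tau+(\sigma+x^2)q^2=\frac h{d^2}\,q\,(\gamma\sigma+qx^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Vid}, $\bV^{-1}=\bX\bY^{-1}\bT=\bT\bY^{-1}\bX$. Consequently
\begin{align*}
\bV^{-1}\bU&=\bX\bY^{-1},& \bV^{-1}&=\bX+\bX\bY^{-1}\bX,\\
\bU\bV^{-1}\bU&=\bY^{-1}-\bU,& \bU\bV^{-2}\bU&=\bY^{-1}\bX^2\bY^{-1}.
\end{align*}
Apply $\psi$, using \eqref{reg} on the left and \eqref{two}, \eqref{three} on the
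right. The first row gives \eqref{m1}. The second row gives
$$d\,\psi(\bU^2)=q-u,\qquad h\,\psi(\bU^2)=\varphi(\bX^2)\tau+(\sigma+x^2)q^2.$$
Now $d=\varphi(\bV^{-1})>0$, and \eqref{m1} shows that
$d^2\psi(\bU^2)=q(d-x)=q(\gamma\sigma+qx^2)$. This proves \eqref{m2}.
\end{proof}

\section{Characterization theorems}\label{main}

The following are Theorems 5.1, 5.5 and 5.8 of \cite{Sw}. In each of them
$\bX,\bY,\bU,\bV$ are as at the start of Section \ref{technical}. The asserted
inequalities $cd>1$, $b>c^2$ and $h>d^2$ read
$$\varphi(\bV)\varphi(\bV^{-1})>1,\qquad \varphi(\bV^2)>\varphi(\bV)^2,\qquad
\varphi(\bV^{-2})>\varphi(\bV^{-1})^2.$$
They are instances of the Cauchy--Schwarz inequality, strict because $\varphi$ is
faithful and $\bV$ is not a scalar. It remains to find the distributions.

\subsection{The case $(k,l)=(1,-1)$}

\begin{theorem}
Suppose that $\varphi(\bV\mid\bU)=c\bI$ and $\varphi(\bV^{-1}\mid\bU)=d\bI$. Then
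$cd>1$ and, with $\gamma=\varphi(\bY^{-1})>0$,
$$\bX\sim\mu\Big(-\frac{cd}{cd-1},\frac\gamma{cd-1},\frac d{cd-1}\Big),\qquad
\bY\sim\nu\Big(\frac{cd}{cd-1},\frac{cd-1}\gamma\Big).$$
\end{theorem}

\begin{proof}
Equations \eqref{p1} give $yu=cx$, and \eqref{m1} gives $du=xq$. As $x\ne0$, it
follows that $yq=cd$. By \eqref{basic}, $q=\gamma-(cd-1)t$, and so
$$r_\bY(t)=\frac{cd}{\gamma-(cd-1)t}.$$
Formula \eqref{poisson} identifies the law of $\bY$, and Corollary \ref{YtoX}
that of $\bX$.
\end{proof}

\subsection{The case $(k,l)=(1,2)$}

\begin{theorem}
Suppose that $\varphi(\bV\mid\bU)=c\bI$ and $\varphi(\bV^2\mid\bU)=b\bI$. Then
$b>c^2$ and, with $\rho=c^2/\varphi(\bY)>0$,
$$\bX\sim\mu\Big(-\frac{c^2}{b-c^2},\frac\rho{b-c^2},\frac c{b-c^2}\Big),\qquad
\bY\sim\nu\Big(\frac{c^2}{b-c^2},\frac{b-c^2}\rho\Big).$$
\end{theorem}

\begin{proof}
Let $\bF=c\bX^{-2}-b\bX^{-1}$. By \eqref{p1} and \eqref{p2}, $y\psi(\bF)=c^2$.
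At $t=0$ this says that $\varphi(\bF)=\rho$. Moreover,
$$\psi(\bF\bX)=cp-b=\frac{c^2(x+y)}y-b=x\psi(\bF)-(b-c^2).$$
Thus \eqref{shift} reduces to $\psi(\bF)=\rho-(b-c^2)t$, and
$$r_\bY(t)=\frac{c^2}{\rho-(b-c^2)t}.$$
We conclude again by \eqref{poisson} and Corollary \ref{YtoX}.
\end{proof}

\subsection{The case $(k,l)=(-1,-2)$}

\begin{theorem}
Suppose that $\varphi(\bV^{-1}\mid\bU)=d\bI$ and $\varphi(\bV^{-2}\mid\bU)=h\bI$.
Then $h>d^2$ and, with $\gamma=\varphi(\bY^{-1})>0$,
$$\bX\sim\mu\Big(-\frac h{h-d^2},\frac{\gamma d^2}{h-d^2},\frac{d^3}{h-d^2}\Big),
\qquad \bY\sim\nu\Big(\frac h{h-d^2},\frac{h-d^2}{\gamma d^2}\Big).$$
\end{theorem}

\begin{proof}
Put $K=h/d^2>1$. At $t=0$ we have $q=\gamma$ and $\sigma+x^2=\varphi(\bX^2)>0$,
so \eqref{m1} and \eqref{m2} give
$$d-\varphi(\bX)=\gamma\varphi(\bX^2),\qquad \varphi(\bY^{-2})=K\gamma^2.$$
For general small $t$, the first equality, \eqref{m1} and \eqref{basic} yield
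\begin{equation}\label{e1}
\gamma\varphi(\bX^2)=d-x+t\sigma=(\gamma+t)\sigma+qx^2=q\big((1+ty)\sigma+x^2\big).
\end{equation}
The second equality, \eqref{shift} for $\bY^{-2}$, and \eqref{basic} yield
\begin{equation}\label{e2}
(1+ty)\tau=K\gamma^2+tq-(\gamma+t)q=\gamma(K\gamma-q).
\end{equation}
Multiplying \eqref{e1} by $\tau/\gamma$ and using \eqref{e2}, we get
$$\varphi(\bX^2)\tau=q\sigma(K\gamma-q)+qx^2\tau/\gamma.$$
When this is inserted in \eqref{m2}, all terms containing $\sigma$ cancel.
Dividing what remains by $qx^2$ leaves
$$\tau=(K-1)\gamma q.$$
Since $(1+ty)q=\gamma+t$, equation \eqref{e2} now reads
$(K-1)(\gamma+t)=K\gamma-q$. Hence
$$q=\gamma-(K-1)t,\qquad tyq=\gamma+t-q=Kt.$$
Set
$$\lambda=\frac K{K-1}=\frac h{h-d^2},\qquad
\alpha=\frac\gamma{K-1}=\frac{\gamma d^2}{h-d^2},\qquad
\beta=\frac d{K-1}=\frac{d^3}{h-d^2}.$$
Then $r_\bY(t)=K/q=\lambda/(\alpha-t)$, so $\bY\sim\nu(\lambda,1/\alpha)$.

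Finally, multiply the second equation of \eqref{m1} by $t/(K-1)=(\lambda-1)t$ and
use $t\sigma=x-\varphi(\bX)$:
$$\beta t-(\lambda-1)tx=\alpha\big(x-\varphi(\bX)\big)+t(\alpha-t)x^2.$$
This is \eqref{req} with $\delta=\lambda+\alpha\varphi(\bX)$. By Lemma \ref{gig},
$\bX\sim\mu(-\lambda,\alpha,\beta)$.
\end{proof}

\end{document}
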